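\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\io}{\int_\Omega}
\newcommand{\ito}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Global weak solutions for heat conducting incompressible fluids with exponentially decreasing viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the three-dimensional incompressible Navier--Stokes--Fourier system with viscous heating, for viscosities that decrease faster than $\theta^{-5}$ at high temperature. This includes the exponential law of Reynolds and Nahme. For initial data of finite energy and arbitrary size, we construct global weak solutions satisfying the entropy inequality. Their total energy equals the initial one, except for an arbitrarily small excess on an arbitrarily short initial interval. For a dense set of data, there are infinitely many solutions with no excess at all. For every smooth datum, there is a global solution of bounded energy that satisfies the heat equation without a defect measure.
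\end{abstract}

\section{Introduction}

The viscosity $\mu$ of a liquid drops quickly as the temperature $\theta$ rises. A classical description, proposed by Reynolds \cite{Re} and used by Nahme \cite{Na} in his study of frictional heating, is
\begin{equation}\label{nahme}
\mu(\theta)=\mu_0e^{-m\theta},\qquad \mu_0,m>0.
\end{equation}
Friction heats the liquid, and the hot liquid offers less resistance to shear. For an incompressible Newtonian fluid with velocity $u$ and pressure $p$, this feedback is governed by the system
\begin{gather}
\dive u=0,\qquad \partial_tu+\dive(u\otimes u)+\nabla p=\dive\big(\mu(\theta)Du\big),\label{mom}\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta=\mu(\theta)|Du|^2,\label{heat}
\end{gather}
where $Du$ is the symmetric gradient.

The large data theory in three dimensions has been developed for viscosities bounded away from zero. Even then the right hand side of \eqref{heat} is merely integrable, and the equation is obtained only with a non-negative defect measure; see Lions \cite[Section 3.4]{Li} and Naumann \cite{Nau}. Feireisl and M\'alek \cite{FM} and Bul\'\i\v cek, Feireisl and M\'alek \cite{BFM} close the system by the balance of total energy. Equality in the heat equation is known for sufficiently shear thickening fluids \cite{Co}; see also \cite{ABK} for recent work on power-law models.

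These arguments use the dissipation to bound $u$ in a Sobolev space, and hence to pass to the limit in $u\otimes u$. Under \eqref{nahme} that bound is lost, since kinetic energy may gather in small hot regions where it is hardly dissipated. To our knowledge, no existence theorem for large data in three dimensions covers this law. We shall see that the obstruction is real: weak solutions with a common bound on the energy may converge to a field that does not solve \eqref{mom}.

We construct solutions by exploiting such concentrations. The proof has two parts.

First, we add to \eqref{mom} an artificial stress which is small in $L^1$ at every time and which penalizes $\|Du\|_{L^\infty}$. The resulting problem has global solutions. A convexity argument shows that their strain rate is locally bounded on an open set of times of full measure, in analogy with Leray's epochs of regularity \cite{Le}.

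Second, we replace the artificial stress by the momentum flux of thin fast jets. Each jet travels inside a hot needle, where the viscosity is negligible. In three dimensions a short needle can be kept hot with very little heat, and this heat is in turn supplied by the friction of small eddies.

The second part is a convex integration scheme. Subsolutions, and the construction of initial data from them, come from De Lellis and Sz\'ekelyhidi \cite{DS}; for the density of such data for the Euler equations see \cite{SW}. Our jets are a version of the intermittent jets of Buckmaster, Colombo and Vicol \cite{BCV}, with the temporal corrector of Buckmaster and Vicol \cite{BV}. The solutions in those two papers are not in the Leray class. Burczak, Modena and Sz\'ekelyhidi \cite{BMS} reached the energy class for power-law fluids of index below $6/5$. Here the stress is linear in $Du$, and it is the temperature that keeps the dissipation finite.

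The model is described in Section \ref{s:model} and the results are stated in Section \ref{s:main}. Section \ref{s:apriori} treats the problem with artificial stress. The jets and eddies are constructed in Section \ref{s:approx}, and the proofs are completed in Section \ref{s:proofs}.

\section{Mathematical model}\label{s:model}

\subsection{Constitutive relations}

The density, the specific heat and the heat conductivity are positive constants, normalized to one. The viscous stress is $S=\mu(\theta)Du$. We assume throughout that
\begin{equation}\label{hyp}
\mu\in C^\infty([0,\infty)),\qquad \mu>0,\qquad -C\le\mu'\le0,\qquad \lim_{\theta\to\infty}\theta^5\mu(\theta)=0 .
\end{equation}
This covers \eqref{nahme} and the laws $\mu_0(1+\theta)^{-a}$ with $a>5$. There is no upper limit on the rate of decay.

\subsection{Field equations}

On the spatial domain $\Omega$ we write
\[
\LL_u=\partial_t+u\cdot\nabla-\Delta,\qquad F=\sqrt{\mu(\theta)}\,Du,\qquad
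E(t)=\io\Big(\frac12|u|^2+\theta\Big)(t).
\]
Smooth solutions of \eqref{mom}, \eqref{heat} conserve the total energy $E$. For any smooth $\theta>0$ and any $H\in C^2(0,\infty)$,
\begin{equation}\label{chain}
\LL_uH(\theta)=H'(\theta)\LL_u\theta-H''(\theta)|\nabla\theta|^2 .
\end{equation}
We call $H$ an \emph{entropy} if $H'\ge0\ge H''$; the physical one is $\log\theta$. For smooth solutions, the right hand side of \eqref{chain} is then the non-negative production rate
\[
P_H=H'(\theta)|F|^2-H''(\theta)|\nabla\theta|^2 .
\]

\section{Main results}\label{s:main}

\subsection{Initial and boundary conditions}

We impose periodic boundary conditions, so that $\Omega=\R^3/\mathbb Z^3$, and denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$. The initial data satisfy
\begin{equation}\label{data}
u_0\in L^2(\Omega;\R^3),\quad \dive u_0=0,\qquad \theta_0\in L^1(\Omega),\quad \operatorname{ess\,inf}\theta_0>0 .
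\end{equation}
Their total energy is denoted by $E_0$.

\subsection{Weak formulation}

A \emph{weak solution} is a pair $(u,\theta)$ with $\dive u=0$, $\operatorname{ess\,inf}\theta>0$ and $u\in L^1_{\rm loc}((0,\infty);W^{1,1})$ that has the following three properties. For all $T>0$,
\begin{equation}\label{class}
\begin{gathered}
u\in L^\infty(0,T;L^2),\qquad F\in L^2((0,T)\times\Omega),\\
\theta\in L^\infty(0,T;L^1)\cap L^1(0,T;L^2),\qquad \log\theta\in L^2(0,T;H^1).
\end{gathered}
\end{equation}
For all solenoidal $\varphi\in C_c^\infty([0,\infty)\times\Omega;\R^3)$,
\begin{equation}\label{wmom}
\ito\big(u\cdot\partial_t\varphi+(u\otimes u-S):\nabla\varphi\big)+\io u_0\cdot\varphi(0)=0 .
\end{equation}
For every entropy $H$ and all non-negative $\varphi\in C_c^\infty([0,\infty)\times\Omega)$,
\begin{equation}\label{went}
\ito H(\theta)\big(\partial_t\varphi+u\cdot\nabla\varphi+\Delta\varphi\big)+\io H(\theta_0)\varphi(0)\le-\ito P_H\,\varphi ,
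\end{equation}
where $\nabla\theta=\theta\nabla\log\theta$.

The family \eqref{went} is the one used by Feireisl, Fr\'emond, Rocca and Schimperna \cite{FFRS}. As in \cite{FN}, it has to be complemented by information on the total energy. We call a weak solution \emph{conservative} if $E(t)=E_0$ for a.a.\ $t$. A smooth conservative solution satisfies \eqref{heat}. Indeed, $\LL_u\theta-|F|^2$ is non-negative by \eqref{went}, and its integral vanishes by the kinetic energy balance.

\subsection{Main existence theorems}

If $u_0$ is constant, then $u\equiv u_0$ and the solution of $\LL_u\theta=0$ form a conservative solution. Our main result concerns all other data.

\begin{theorem}\label{t1}
Assume \eqref{hyp} and \eqref{data}, with $u_0$ not constant. Let $\delta:[0,\infty)\to[0,\infty)$ be continuous, with $\delta(0)=0$ and $\delta>0$ on some interval $(0,t_*)$. Then there exist a weak solution $(u,\theta)$ and an open set $\OO\subset(0,\infty)$ of full measure such that:
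\begin{enumerate}
\item[(a)] $u\in C(\OO;L^2\cap W^{1,1})$, $\theta\in C(\OO;L^1)$, and $(u,\theta)(t)\to(u_0,\theta_0)$ in $L^2\times L^1$ as $t\to0$ in $\OO$;
\item[(b)] $E(t)=E_0+\delta(t)$ for all $t\in\OO$;
\item[(c)] the heat equation \eqref{heat} holds in $\mathcal D'(\OO\times\Omega)$.
\end{enumerate}
\end{theorem}

The function $\delta$ may be as small and as flat as we please, and may vanish for $t\ge t_*$ with $t_*$ arbitrarily small. We do not prove that $\delta\equiv0$ is possible for every datum. It is possible for a dense set.

\begin{theorem}\label{t2}
Assume \eqref{hyp}. Every datum \eqref{data} is a limit in $L^2\times L^1$ of data \eqref{data} that admit infinitely many conservative weak solutions, all satisfying {\rm(a)} and {\rm(c)}.
\end{theorem}

If the excess of energy is not required to be small, no exceptional times are needed for smooth data. The same argument shows that the system is not weakly stable.

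\begin{theorem}\label{t3}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Every smooth datum \eqref{data} admits a weak solution in $C([0,\infty);L^2\times L^1)$, with $E$ bounded, that satisfies \eqref{heat} in $\mathcal D'((0,\infty)\times\Omega)$.
\item[(ii)] Let $v\in C_c^\infty((0,\infty)\times\Omega;\R^3)$ be solenoidal with zero spatial mean. There are conservative weak solutions $(u_n,\theta_n)$, all with the same energy and satisfying \eqref{heat} in $\mathcal D'((0,\infty)\times\Omega)$, such that $\sup_t\|u_n-v\|_{W^{1,1}}\to0$.
\end{enumerate}
\end{theorem}

A non-zero field $v$ as in (ii) starts from rest, so it cannot solve \eqref{mom} for any temperature. We make no claim about the local balance of total energy, whose flux is cubic in $u$.

\section{A priori bounds}\label{s:apriori}

\subsection{The temperature}

The estimates of this subsection are standard, cf.\ \cite{BFM,FFRS}. Let $u,\theta$ be smooth on $I\times\Omega$, where $I$ is a compact interval. Suppose that $\dive u=0$, $\theta\ge c>0$, $\LL_u\theta\ge0$ and $E\le C$. Integrating \eqref{chain} with $H=\theta^{9/10}$ gives
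\begin{equation}\label{grad}
\|\theta^{9/20}\|_{L^2(I;H^1)}+\|\log\theta\|_{L^2(I;H^1)}\le C .
\end{equation}
By the Sobolev inequality, $\int_I\|\theta\|_{27/10}^{9/10}\le C$. The interpolation inequality
\begin{equation}\label{interp}
\|f\|_2\le\|f\|_1^{7/34}\|f\|_{27/10}^{27/34}
\end{equation}
then bounds $\theta$ in $L^{17/15}(I;L^2)$.

\begin{lemma}\label{l:closed}
Let $(u_n,\theta_n)$ satisfy these assumptions uniformly, with $\LL_{u_n}\theta_n\ge|F_n|^2$. Suppose that $\theta_n\to\theta$ in $L^1(I\times\Omega)$, and that $u_n\rightharpoonup u$ and $F_n\rightharpoonup\sqrt{\mu(\theta)}Du$ in $L^2(I\times\Omega)$. Then $\theta_n\to\theta$ in $L^1(I;L^2)$, and the entropy inequalities pass to the limit.
\end{lemma}

\begin{proof}
For the first assertion apply \eqref{interp} to $\theta_n-\theta$. An entropy is Lipschitz on $[c,\infty)$, so the terms containing $H(\theta_n)$ and $H(\theta_n)u_n$ converge. Along a subsequence, both terms of $P_H$ have the form $a_n|z_n|^2$, where $a_n\ge0$ converges a.e.\ and $z_n$ converges weakly in $L^2$. Such integrals are lower semicontinuous, as one sees by truncating $a_n$.
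\end{proof}

\begin{lemma}\label{l:initial}
Let $(u,\theta)$ satisfy \eqref{class} and \eqref{went}, and be continuous in $L^2\times L^1$ on an open set $\OO$ of full measure. If $u(t)\rightharpoonup u_0$ and $\limsup E(t)\le E_0$ as $t\to0$ in $\OO$, then $(u,\theta)(t)\to(u_0,\theta_0)$ in $L^2\times L^1$.
\end{lemma}

\begin{proof}
By \eqref{went}, $\liminf\io H(\theta(t))\varphi\ge\io H(\theta_0)\varphi$ for smooth $\varphi\ge0$. Taking $H=\theta$, $\varphi=1$ and using the bound on $E$, we find $\|u(t)\|_2\to\|u_0\|_2$ and $\io\theta(t)\to\io\theta_0$. For $H=\sqrt\theta$ we may take $\varphi=\sqrt{\theta_0}$ by density. Hence $\sqrt{\theta(t)}\to\sqrt{\theta_0}$ in $L^2$.
\end{proof}

\subsection{A system with artificial stress}

Fix data \eqref{data} and functions $b,\sigma\in C^\infty([0,\infty))$ that are positive for $t>0$, with $b\le1$. For $n\ge2$, let $X_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$. Put
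\[
N_n(v)=\Big(\io(|Dv|^2+n^{-2})^n\Big)^{\frac1{2n}},\qquad
T_n(v)=\frac{(|Dv|^2+n^{-2})^{n-1}Dv}{N_n(v)^{2n-1}} .
\]
The functional $N_n$ is smooth and convex on $X_n$, with differential $w\mapsto\io T_n(v):Dw$. By H\"older's inequality and convexity,
\begin{equation}\label{Tn}
\|T_n(v)\|_1\le1,\qquad \|Dv\|_{2n}\le N_n(v)\le\io T_n(v):Dv+\frac1n .
\end{equation}
We look for $u_n(t)\in X_n$ and $\theta_n$ such that, for all $v\in X_n$,
\begin{gather}
\io\partial_tu_n\cdot v=\io\big(u_n\otimes u_n-\mu(\theta_n)Du_n-b(t)T_n(u_n)\big):Dv,\label{gal}\\
\LL_{u_n}\theta_n=\mu(\theta_n)|Du_n|^2+\sigma(t).\label{galheat}
\end{gather}
The initial values are the $L^2$ projection of $u_0$ and a mollification of $\theta_0$.

This is an ordinary differential equation coupled to a semilinear heat equation, so it has a local smooth solution. Since $\|u_n\|_2$ does not increase, the drift and the source in \eqref{galheat} stay bounded on bounded time intervals for fixed $n$. The solution is therefore global. Moreover, $\theta_n\ge\operatorname{ess\,inf}\theta_0$ and
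\begin{equation}\label{en}
\ito|F_n|^2\le E_0,\qquad E_n(t)+\int_0^tb\Big(N_n(u_n)-\frac1n\Big)\le E_0+\int_0^t\sigma .
\end{equation}

\subsection{Propagation of a bound on the strain rate}

Set
\[
\Phi_n(t,v)=b(t)N_n(v)+\frac12\io\mu(\theta_n(t))|Dv|^2,\qquad \Phi_n(t)=\Phi_n(t,u_n(t)).
\]

\begin{lemma}\label{l:local}
For $t_0>0$ and $M>0$ there is $h\in(0,1]$, independent of $n$, with the following property. If $\Phi_n(t_0)+\|\theta_n^{9/20}(t_0)\|_{H^1}^2\le M$, then $\Phi_n\le M+1$ on $[t_0,t_0+h]$.
\end{lemma}

\begin{proof}
We drop the index $n$. Suppose that $\Phi\le M+1$ on $[t_0,t_1]$, where $t_0<t_1\le t_0+1$. The constants below do not depend on $n$ or $t_1$.

On this interval $\|Du\|_4\le C$, so $\|u\|_\infty\le C$ by the inequalities of Korn and Sobolev. Thus $u\theta$ and the right hand side of \eqref{galheat} are bounded in $L^\infty(t_0,t_1;L^1)$. Also, $\nabla\theta=\frac{20}9\theta^{11/20}\nabla\theta^{9/20}$ is bounded in $L^1$ at time $t_0$. The operators $e^{(s+\tau)\Delta}-e^{s\Delta}$ and their gradients have norms on $L^1$ at most $C\min(1,\tau/s)$ and $Cs^{-1/2}\min(1,\tau/s)$. Hence Duhamel's formula gives
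\[
\|\theta(t)-\theta(s)\|_1\le C(t-s)^{1/2},\qquad t_0\le s\le t\le t_1 .
\]
Since $\mu$ is bounded and Lipschitz, $\|\mu(\theta(t))-\mu(\theta(s))\|_2\le C(t-s)^{1/4}$.

Fix $s\in[t_0,t_1)$ and put $U=u(s)$. As $\|DU\|_4\le C$, we obtain
\[
\Phi(t,U)\le\Phi(s)+C(t-s)^{1/4}.
\]
Let $y(t)=\frac12\|u(t)-U\|_2^2$. We test \eqref{gal} by $u-U$ and use the convexity of $\Phi(t,\cdot)$. Since $\io v\otimes v:Dv=0$ for solenoidal $v$,
\[
y'\le\Phi(t,U)-\Phi(t)-\io(u\otimes u-U\otimes U):DU\le\Phi(t,U)-\Phi(t)+Cy^{1/2}.
\]
In particular $y'\le C$ and $y\le C(t-s)$. Consequently,
\[
y'\le\Phi(s)-\Phi(t)+C(t-s)^{1/4}.
\]
Let $\Psi(s)$ be the mean value of $\Phi$ on $[s,t_1]$. Integrating, and using $y(s)=0\le y(t_1)$, we find
\[
\Psi(s)\le\Phi(s)+C(t_1-s)^{1/4}.
\]
Therefore
\[
\Psi'(s)=\frac{\Psi(s)-\Phi(s)}{t_1-s}\le C(t_1-s)^{-3/4}.
\]
As $\Psi(s)\to\Phi(t_1)$ for $s\to t_1$, it follows that $\Phi(t_1)\le M+5C(t_1-t_0)^{1/4}$. If $5Ch^{1/4}<1$, the continuous function $\Phi$ cannot reach $M+1$ on $[t_0,t_0+h]$.
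\end{proof}

\subsection{Passage to the limit as $n\to\infty$}

\begin{proposition}\label{p:ref}
There exist a pair $(\bar u,\bar\theta)$, a symmetric matrix valued measure $\tau=\tau_t\,dt$ with $|\tau_t|(\Omega)\le b(t)$, and an open set $\OO\subset(0,\infty)$ of full measure with the following properties.
\begin{enumerate}
\item[(i)] The pair satisfies the definition of a weak solution, with $S+\tau$ in place of $S$ in \eqref{wmom}. Moreover, $\ito|\bar F|^2\le E_0$.
\item[(ii)] On $\OO\times\Omega$ the functions $\bar u,\bar\theta,\nabla\bar\theta$ are continuous, $D\bar u$ is locally bounded, and $\LL_{\bar u}\bar\theta=f+\sigma$ with a locally bounded $f\ge|\bar F|^2$.
\item[(iii)] For $t\in\OO$, $\bar E(t)+\int_0^tb\|D\bar u\|_2\le E_0+\int_0^t\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Tn} and \eqref{en}, $u_n$ is bounded in $L^\infty(0,\infty;L^2)$ and in $L^1_{\rm loc}((0,\infty);H^1)$, and $\partial_tu_n$ is bounded in $L^2(0,T;H^{-3})$. By \eqref{grad} and \eqref{chain}, $\log\theta_n$ is bounded in $L^2(0,T;H^1)$, with time derivative bounded in $L^1(0,T;H^{-3})$. The Aubin--Lions--Simon lemma \cite{Si} and the bound following \eqref{interp} give a subsequence such that, for all $T$,
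\[
u_n\to\bar u\ \text{ in }L^2((0,T)\times\Omega),\qquad \theta_n\to\bar\theta\ \text{ in }L^1((0,T)\times\Omega).
\]
We may assume that $F_n$ converges weakly in $L^2$, and that $bT_n(u_n)\rightharpoonup\tau$ and $|F_n|^2\rightharpoonup f$ as measures.

By Fatou's lemma, for almost every $t_0>0$ the hypothesis of Lemma \ref{l:local} holds with some $M$ along a further subsequence. Let $\OO$ be the union of the corresponding intervals $(t_0,t_0+h)$. Those $t_0$ that do not lie in $\OO$ have pairwise disjoint intervals, so they are countably many. Hence $\OO$ has full measure.

On each of these intervals, $\|Du_n\|_{2n}\le C$ along the corresponding subsequence. Thus $D\bar u$ and $f$ are bounded there, the weak limit of $F_n$ is $\bar F=\sqrt{\mu(\bar\theta)}D\bar u$, and $f\ge|\bar F|^2$. This identifies the limit of the viscous stress almost everywhere, and (i) follows with the help of Lemma \ref{l:closed}.

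On $\OO$, the field $\bar u$ is weakly continuous in $L^2$ and locally bounded in $W^{1,4}$. It is therefore continuous in $(t,x)$. The equation for $\bar\theta$ has locally bounded drift and source, so interior $L^q$ regularity \cite{LSU} gives the continuity of $\bar\theta$ and $\nabla\bar\theta$. Finally, (iii) follows from \eqref{en} for a.a.\ $t$, and then for all $t\in\OO$ by continuity.
\end{proof}

\section{Approximations}\label{s:approx}

\subsection{Subsolutions}

For a vector field $f$ put
\[
\RR f=2Dz-(\dive z)I,\qquad z=\Delta^{-1}\Big(f-\io f\Big).
\]
Then $\RR f$ is symmetric and $\dive\RR f=f-\io f$. The kernel of $\RR$ is integrable, so $\|\RR f\|_1\le C\|f\|_1$.

Let $\xi_1,\dots,\xi_6$ be the unit vectors $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\xi_j\otimes\xi_j$ form a basis of the symmetric matrices, and their sum is $2I$. Hence there are $c_0\in(0,1)$ and smooth positive functions $\Gamma_j$ such that, for symmetric $Q$,
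\begin{equation}\label{geom}
Q=\sum_{j=1}^6\Gamma_j(Q)^2\,\xi_j\otimes\xi_j\qquad\text{whenever }|Q-I|\le c_0 .
\end{equation}
We set $C_0=3/c_0$.

Let $\OO\subset\R$ be open. A \emph{state} on $\OO$ is a smooth triple $(u,\theta,R)$ on $\OO\times\Omega$, with $\dive u=0$, $\inf\theta>0$ and $R$ symmetric, such that for some smooth $p$
\begin{equation}\label{state}
\partial_tu+\dive(u\otimes u-S)+\nabla p=\dive R,\qquad g:=\LL_u\theta-|F|^2>0 .
\end{equation}
Given a continuous function $e$ on $\OO$, a state is a \emph{subsolution with energy $e$} if
\begin{equation}\label{gap}
d(t):=e(t)-E(t)>C_0\|R(t)\|_1\qquad\text{for all }t\in\OO .
\end{equation}
When two states are compared, a prime marks the quantities $u,\theta,R,S,F,g,E,d$ of the second one.

\begin{lemma}\label{l:smooth}
In the setting of Proposition \ref{p:ref}, let $e$ be continuous with $e-\bar E>2C_0b$ on $\OO$. For every positive $\eta\in C(\OO)$ there is a subsolution $(u,\theta,R)$ with energy $e$ such that $|u-\bar u|+|\theta-\bar\theta|\le\eta(t)$.
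\end{lemma}

\begin{proof}
Take a locally finite partition of unity $\alpha_i\in C_c^\infty(\OO)$ and non-negative space-time mollifiers $\omega_i$ of small radii. Write $\langle w\rangle=\sum_i\alpha_i\,(w*\omega_i)$, and put $u=\langle\bar u\rangle$, $\theta=\langle\bar\theta\rangle$. The identities in \eqref{state} hold with
\begin{align*}
R&=\langle\tau\rangle+\big[u\otimes u-\langle\bar u\otimes\bar u\rangle\big]+\big[\langle\mu(\bar\theta)D\bar u\rangle-\mu(\theta)Du\big]
+\Big[\RR\sum_i\partial_t\alpha_i\,(\bar u*\omega_i-\bar u)\Big],\\
g&=\langle\sigma\rangle+\langle f\rangle-\mu(\theta)|Du|^2+\big[u\cdot\nabla\theta-\langle\bar u\cdot\nabla\bar\theta\rangle\big]
+\Big[\sum_i\partial_t\alpha_i\,(\bar\theta*\omega_i-\bar\theta)\Big].
\end{align*}
By Jensen's inequality,
\[
\langle f\rangle-\mu(\theta)|Du|^2\ge\big[\langle\mu(\bar\theta)|D\bar u|^2\rangle-\mu(\theta)\langle|D\bar u|^2\rangle\big].
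\]
By Proposition \ref{p:ref}(ii), all terms in square brackets tend to zero locally uniformly with the radii. So do $u-\bar u$, $\theta-\bar\theta$, $\langle\sigma\rangle-\sigma$ and $\langle b\rangle-b$. By local finiteness, the radii can be chosen to make them smaller than any prescribed positive continuous function of $t$. Since $\sigma>0$ and $\|\langle\tau\rangle\|_1\le\langle b\rangle$, the lemma follows.
\end{proof}

\subsection{Jets in hot needles}

The next lemma is the only place where the decay of $\mu$ at infinity is used.

\begin{lemma}\label{l:jet}
Let $(u,\theta,R)$ be a state on $\OO$, let $J\Subset\OO$ be an open interval, and let $a\in C_c^\infty(J\times\Omega)$, $|\xi|=1$, $\eps>0$. There is a state $(u',\theta',R')$, equal to the given one for $t\notin J$, such that $\theta'\ge\theta$ and, for all $t$,
\begin{gather*}
\|R'-R-a^2\xi\otimes\xi\|_1+\Big|E'-E-\frac12\|a\|_2^2\Big|\le\eps,\qquad \|u'-u\|_2\le\|a\|_2+\eps,\\
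\|u'-u\|_{W^{1,1}}+\|\theta'-\theta\|_1+\|F'-F\|_2\le\eps .
\end{gather*}
Moreover, $\|g'-g\|_{L^1(J\times\Omega)}\le\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} We use a frequency $\lambda\in\mathbb N$ and a temperature level $k$. Unless stated otherwise, constants may depend on $\lambda$, and $o(1)$ refers to $k\to\infty$ with $\lambda$ fixed, uniformly in time. By \eqref{hyp}, $\kappa=(k^5\mu(k))^{1/8}=o(1)$. The length, radius, speed and amplitude of a jet are
\[
l=\kappa/k,\qquad r=\kappa\,l^{5/2},\qquad V=l/r^2,\qquad A=l^{-1/2}r^{-1}.
\]
They are chosen so that
\begin{equation}\label{par}
kl=r\,l^{-5/2}=\mu(k)r^{-2}=\kappa=o(1).
\end{equation}

Complete $\xi$ to a positively oriented orthonormal basis $\xi,\nu_2,\nu_3$, with coordinates $y=(y_1,y_\perp)$. Choose $Y_0\in C_c^\infty(B_1)$ with $\int(\partial_2\Delta_\perp Y_0)^2=1$, and $\chi_0\in C_c^\infty(B_2)$ with $\chi_0\ge0$ and $\chi_0=1$ on $B_1$. Put
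\[
Y(y)=Ar^3\,Y_0\Big(\frac{y_1}l,\frac{y_\perp}r\Big),\qquad \phi=\partial_2\Delta_\perp Y,\qquad
\chi(y)=\chi_0\Big(\frac{y_1}l,\frac{y_\perp}r\Big).
\]
For large $k$ these functions have small support, and we regard them as functions on $\Omega$. Then $\io\phi^2=1$.

All functions of $y$ are evaluated at $y=\lambda x-Vt\xi$. At each time, $Y,\phi,\chi$ are supported in a set of measure $O(lr^2)=O(A^{-2})$. A derivative along $\xi$ costs a factor $l^{-1}$, a transversal derivative costs $r^{-1}$, and a time derivative costs $V/l=r^{-2}$.

\emph{Step 2: the velocity.} Let
\[
v=\lambda^{-3}\curl(aY\nu_3),\qquad w_1=\Delta v,\qquad w_2=\frac\lambda V a^2\phi^2\xi,\qquad
z=-\nabla\Delta^{-1}\dive w_2-\io w_2 .
\]
The field $w=w_1+w_2+z$ is solenoidal with zero mean. We set $u'=u+w$.

Counting derivatives gives $w_1=a\phi\xi+O(Ar/l)$ and $w_2=O(A^2/V)$, where $A/V=rl^{-3/2}=o(1)$. Both fields have gradients of size $O(A/r)$. Therefore $W=w_1+w_2$ satisfies
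\begin{equation}\label{W}
\|W-a\phi\xi\|_2=o(1),\qquad \|W\|_{W^{1,1}}\le\frac C{Ar}=Cl^{1/2},\qquad \|\nabla W\|_2\le\frac Cr .
\end{equation}
The field $z$ is not confined to the needles. However, $\dive w_2$ involves only the derivative along $\xi$, so that $\|\dive w_2\|_2\le CA/(Vl)$. By \eqref{par},
\begin{equation}\label{z}
\|z\|_{H^1}\le Crl^{-5/2}+C/V=o(1).
\end{equation}

\emph{Step 3: the temperature.} Choose $\beta\in C_c^\infty(J)$ with $\beta\ge0$ and $\beta=1$ on the time support of $a$. Then $\beta\chi=1$ on the support of $W$, and $W\cdot\nabla\chi=0$. Consequently,
\[
\|\LL_{u'}(\beta\chi)\|_1\le Cr^{-2}\,lr^2+C\|u+z\|_6\|\nabla\chi\|_{6/5}\le Cl+Cl^{5/6}r^{2/3}\le Cl .
\]
By \eqref{par}--\eqref{z}, the continuous function
\[
G_0=|w\cdot\nabla\theta|+\mu(0)\big(2|Du||Dz|+|Dz|^2\big)+\mu(k)\beta\chi|Du'|^2+k|\LL_{u'}(\beta\chi)|
\]
is $o(1)$ in $L^1(J\times\Omega)$. Take a smooth $G\ge G_0$ with the same property, whose time support lies in a compact interval $I\subset J$ independent of $k$.

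Let $\vartheta$ solve $\LL_{u'}\vartheta=G$ and vanish before $I$. The maximum principle and integration over $\Omega$ give
\[
\vartheta\ge k\beta\chi\ge0,\qquad \|\vartheta(t)\|_1=o(1).
\]
Fix a non-negative $\zeta\in C_c^\infty(J)$ equal to one near $I$, and set $\theta'=\theta+\zeta\vartheta$. After $I$ we have $\LL_u\vartheta=0$, with the fixed smooth drift $u$. Parabolic smoothing therefore gives $\|\vartheta\,\partial_t\zeta\|_\infty=o(1)$.

On the support of $W$ we have $\theta'\ge k$, so $\mu(\theta')\le\mu(k)$. Elsewhere $Du'=Du+Dz$ and $\mu(\theta')\le\mu(\theta)$. By the choice of $G$,
\begin{equation}\label{gnew}
g'=g+w\cdot\nabla\theta+G+\vartheta\,\partial_t\zeta+|F|^2-|F'|^2\ge g+\vartheta\,\partial_t\zeta>0
\end{equation}
for large $k$. Moreover,
\[
\|F'-F\|_2\le\sqrt{\mu(k)}\,\|DW\|_2+C\|Dz\|_2+C\|\theta'-\theta\|_1^{1/2}=o(1).
\]
In the same way $\|S'-S\|_1=o(1)$. The identity in \eqref{gnew} now shows that $g'-g=o(1)$ in $L^1(J\times\Omega)$.

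\emph{Step 4: the stress.} The terms containing $\partial_{y_1}\phi^2$ cancel in the following sum. With $s=\xi\cdot\nabla a^2$, we get
\[
\partial_tw_2+\dive(a^2\phi^2\xi\otimes\xi)=\dive(a^2\xi\otimes\xi)+s(\phi^2-1)\xi+\frac\lambda V\partial_t(a^2)\phi^2\xi .
\]
Let $B=\RR((\phi^2-1)\xi)$, computed in the variable $y$. Then $\|B\|_1$ is bounded by an absolute constant, and
\[
s(\phi^2-1)\xi=\lambda^{-1}\dive(sB)-\lambda^{-1}B\nabla s .
\]
Next, $\partial_tw_1=\dive(2D\partial_tv)$, while $\partial_tz$ is a gradient plus a function of $t$ alone. The spatially constant terms cancel, because $w$ has zero mean. Hence the momentum equation in \eqref{state} holds with
\begin{align*}
R'=R&+a^2\xi\otimes\xi+\lambda^{-1}\big(sB-\RR(B\nabla s)\big)+\frac\lambda V\RR\big(\partial_t(a^2)\phi^2\xi\big)+2D\partial_tv\\
&+\big(w\otimes w-a^2\phi^2\xi\otimes\xi\big)+u\otimes w+w\otimes u-(S'-S).
\end{align*}
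The term containing $B$ has $L^1$ norm at most $C_1/\lambda$, with $C_1$ independent of $\lambda$ and $k$. We have $D\partial_tv=O(A/r)$, so $\|D\partial_tv\|_1\le Cl^{1/2}$. The other error terms are $o(1)$ in $L^1$ by \eqref{W}, \eqref{z}, Step 3 and $V\to\infty$.

Integration by parts against $B$ also gives $|\io a^2(\phi^2-1)|\le C_1/\lambda$. Thus $\|w\|_2^2$ and $2(E'-E)$ differ from $\|a\|_2^2$ by at most $C_1/\lambda+o(1)$. We conclude by choosing first $\lambda$ and then $k$ large.
\end{proof}

\subsection{Eddies}

We next replace the artificial heat source $g$ by friction.

\begin{lemma}\label{l:eddy}
Let $(u,\theta,R)$ be a state on $\OO$, let $K\subset J\Subset\OO$ with $K$ compact and $J$ open, and let $\eps>0$. There is a state $(u',\theta',R')$, equal to the given one for $t\notin J$, such that $\|g'\|_{L^1(K\times\Omega)}\le\eps$ and, for all $t$,
\begin{gather*}
\|u'-u\|_\infty+\|\nabla u'-\nabla u\|_1+\|\theta'-\theta\|_\infty+\|R'-R\|_1\le\eps,\\
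\|F'-F\|_2^2\le\|g\|_1+\eps .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$. By concentrating a fixed bump, we find a smooth periodic field $Z=\curl P$ with $\|DZ\|_2=1$ and $\|\nabla Z\|_1\le\kappa$. Choose $\psi\in C_c^\infty(J;[0,1])$ equal to one on $K$, and put
\[
c=\psi\sqrt{(1-\kappa)g/\mu(\theta)} .
\]
For each $(t,x)$, let $\Xi(t,x,\cdot)$ be the periodic solution with zero mean of
\[
-\Delta_y\Xi=\mu(\theta)\big(2c\,Du:DZ(y)+c^2(|DZ(y)|^2-1)\big).
\]
For a large integer $\lambda$, set
\[
u'=u+\lambda^{-2}\curl\big(cP(\lambda x)\big),\qquad \theta'=\theta+\lambda^{-2}\Xi(t,x,\lambda x).
\]
Then $u'-u$ and its time derivative are $O(\lambda^{-1})$. Uniformly in $(t,x)$,
\[
\nabla u'=\nabla u+c\,(\nabla Z)(\lambda x)+O(\lambda^{-1}),\qquad
\LL_{u'}\theta'=\LL_u\theta-\Delta_y\Xi+O(\lambda^{-1}).
\]
It follows that
\[
g'=g-\mu(\theta)c^2+O(\lambda^{-1})=\big(1-(1-\kappa)\psi^2\big)g+O(\lambda^{-1}).
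\]
This is positive for large $\lambda$, and equals $\kappa g+O(\lambda^{-1})$ on $K$. The new stress is
\[
R'=R+\RR\,\partial_t(u'-u)+u'\otimes u'-u\otimes u-(S'-S).
\]
Both $\|R'-R\|_1$ and $\|\nabla u'-\nabla u\|_1$ are at most $C\kappa+O(\lambda^{-1})$, with $C$ independent of $\kappa$. Finally,
\[
\|F'-F\|_2^2=\io\mu(\theta)c^2+O(\lambda^{-1})\le\|g\|_1+O(\lambda^{-1}).
\]
Choose $\kappa$ small and then $\lambda$ large.
\end{proof}

\subsection{Passage to the limit in the iteration}

\begin{lemma}\label{l:step}
Let $(u,\theta,R)$ be a subsolution on $\OO$ with energy $e$. Let $K\subset J\Subset\OO$ with $K$ compact and $J$ open, and let $\eps>0$. There is a subsolution with energy $e$, equal to the given one for $t\notin J$, such that
\begin{gather*}
d'\le\eps\ \text{ on }K,\qquad \|g'\|_{L^1(K\times\Omega)}\le\eps,\qquad \theta'\ge\theta-\eps,\\
\|u'-u\|_{W^{1,1}}+\|\theta'-\theta\|_1\le\eps,\qquad \|u'-u\|_2\le5\sqrt{d(t)}\qquad\text{for all }t,\\
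\|F'-F\|_{L^2(K_1\times\Omega)}\le\|g\|_{L^1(K_1\times\Omega)}^{1/2}+\eps\qquad\text{for all compact }K_1\subset\OO .
\end{gather*}
\end{lemma}

\begin{proof}
Only finitely many components of $J$ meet $K$, so we may assume that $J$ is an interval. For $\kappa>0$ and a smooth function $\gamma(t)\ge0$, put
\[
\rho=c_0^{-1}\sqrt{|R|^2+\kappa^2}+\gamma(t),\qquad q(t)=\frac12\io\tr(\rho I-R).
\]
If $\gamma=0$ and $\kappa$ is small, then $q\le C_0(\|R\|_1+\kappa)<d$ on $\bar J$. We can therefore choose $\gamma$ so that $0<d-q<\eps/2$ on $\bar J$.

Let $\psi\in C_c^\infty(J;[0,1])$ equal one on $K$, and put $a_j=\psi\sqrt\rho\,\Gamma_j(I-R/\rho)$. By \eqref{geom},
\[
\sum_ja_j^2\,\xi_j\otimes\xi_j=\psi^2(\rho I-R),\qquad \frac12\sum_j\|a_j\|_2^2=\psi^2q .
\]
Apply Lemma \ref{l:jet} successively with $(a_j,\xi_j)$, $j=1,\dots,6$. Absorb $\psi^2\rho I$ into the pressure, and then apply Lemma \ref{l:eddy}. Up to errors that are as small as we wish, uniformly in time and in $L^1(\Omega)$,
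\[
R'=(1-\psi^2)R,\qquad d'=(1-\psi^2)d+\psi^2(d-q).
\]
Both $d-C_0\|R\|_1$ and $d-q$ have positive minima on $\bar J$, so \eqref{gap} persists. The remaining estimates follow from the two lemmas and from $\sum_j\|a_j\|_2\le\sqrt{12d}$.
\end{proof}

\begin{proposition}\label{p:ci}
Let $(\tilde u,\tilde\theta,\tilde R)$ be a subsolution on $\OO$ with energy $e$, and let $\eta\in C(\OO)$ be positive. There are a solenoidal $u\in C(\OO;L^2\cap W^{1,1})$ and $\theta\in C(\OO;L^1)$ such that, on $\OO$,
\[
E=e,\qquad \theta\ge\tfrac12\inf\tilde\theta,\qquad \|u-\tilde u\|_{W^{1,1}}+\|\theta-\tilde\theta\|_1\le\eta(t).
\]
The pair has the regularity \eqref{class} on compact subintervals of $\OO$. It satisfies \eqref{wmom}, \eqref{went} and \eqref{heat} for test functions compactly supported in $\OO\times\Omega$.
\end{proposition}

\begin{proof}
Take compact sets $K_n$ and open sets $J_n$ with $K_n\subset J_n\subset K_{n+1}$ and $\bigcup_nK_n=\OO$. Starting from the given subsolution, apply Lemma \ref{l:step} with $K_n$, $J_n$ and
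\[
\eps_n=4^{-n}\min\big\{1,\ \inf\tilde\theta,\ \min_{K_{n+1}}\eta\big\},\qquad n=1,2,\dots
\]
Denote the result of the $n$-th step by $(u_n,\theta_n,R_n)$. The pairs $(u_n,\theta_n)$ converge uniformly in $W^{1,1}\times L^1$, and the limit satisfies the two stated inequalities.

On $K_n$ we have $d_n\le\eps_n$, and $\|g_n\|_{L^1(K_n\times\Omega)}\le\eps_n$. Hence
\[
\sup_{K_n}\|u_{n+1}-u_n\|_2+\|F_{n+1}-F_n\|_{L^2(K_n\times\Omega)}\le7\cdot2^{-n}.
\]
Thus, locally in $\OO$, $u_n\to u$ uniformly in $L^2$ and $F_n$ converges strongly in $L^2$. Convergence a.e.\ along a subsequence identifies the latter limit as $\sqrt{\mu(\theta)}Du$. Also $d_n\to0$, and $R_n,g_n\to0$ in $L^1_{\rm loc}$.

This gives $E=e$ and the momentum equation. Lemma \ref{l:closed} gives the entropy inequalities and the convergence of $\theta_nu_n$. Finally, $\LL_{u_n}\theta_n=|F_n|^2+g_n\to|F|^2$ in $L^1_{\rm loc}$, which is \eqref{heat}.
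\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t1}}

\emph{Step 1: choice of $b$ and $\sigma$.} Since $u_0$ is not constant, there is a smooth solenoidal $\varphi$ with zero mean and $\io u_0\cdot\varphi>0$. By Proposition \ref{p:ref}(i),
\[
\Big|\io(\bar u(t)-u_0)\cdot\varphi\Big|\le C(t+\sqrt t),
\]
with $C$ independent of $b\le1$ and $\sigma$. Since $|\io\bar u\cdot\varphi|\le C\|D\bar u\|_2$, there are $c>0$ and $t_c\in(0,t_*)$, independent of $b$ and $\sigma$, such that $\|D\bar u\|_2\ge2c$ a.e.\ on $(0,t_c)$.

Put $s(t)=c\int_0^{\min(t,t_c)}b$. Choose $b$ first on $[0,t_c]$, with $0<2C_0b<\delta$ on $(0,t_c]$. This fixes $s$, which is positive for $t>0$. Continue $b$ so that $0<2C_0b<\delta+s$ for all $t>0$. Take $\sigma=c_1e^{-t}b$, with $c_1>0$ so small that $\int_0^t\sigma\le s(t)$ for all $t$. For $e=E_0+\delta$, Proposition \ref{p:ref}(iii) gives
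\[
e-\bar E\ge\delta+s>2C_0b\qquad\text{on }\OO .
\]

\emph{Step 2: the solution on $\OO$.} The set $\Sigma=[0,\infty)\setminus\OO$ is closed, has measure zero and contains $0$. Lemma \ref{l:smooth} and Proposition \ref{p:ci} yield a pair $(u,\theta)$ that solves the equations on $\OO$, satisfies (b) and (c), and obeys
\begin{equation}\label{close}
\|u-\bar u\|_1+\|\theta-\bar\theta\|_1\le\min\{1,\operatorname{dist}(t,\Sigma)^2\}.
\end{equation}
Taking the radii in Lemma \ref{l:smooth} small enough, we may also assume that the mollified velocity differs from $\bar u$ by an element of $L^1(0,\infty;H^1)$. Then $u\in L^1_{\rm loc}((0,\infty);W^{1,1})$.

\emph{Step 3: the exceptional times.} Let $\psi_\eps(t)=\psi(\operatorname{dist}(t,\Sigma)/\eps)$, where $\psi$ is smooth and non-decreasing, vanishes on $[0,1]$ and equals one on $[2,\infty)$. Then $\psi_\eps\uparrow1$ on $\OO$ as $\eps\downarrow0$. By \eqref{close}, for every $T$,
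\begin{equation}\label{cut}
\int_0^T|\partial_t\psi_\eps|\big(\|u-\bar u\|_1+\|\theta-\bar\theta\|_1\big)\le CT\eps .
\end{equation}
Denote by $\Lambda(\varphi)$ the left hand side of \eqref{went} for $(u,\theta)$, and by $\bar\Lambda(\varphi)$ that for $(\bar u,\bar\theta)$. Test functions that are Lipschitz in time are admissible by approximation. For $\varphi\ge0$ we have
\[
\Lambda(\psi_\eps\varphi)\le-\ito P_H\psi_\eps\varphi,\qquad \bar\Lambda((1-\psi_\eps)\varphi)\le0 .
\]
Adding these inequalities gives
\begin{equation}\label{split}
\Lambda(\varphi)+\ito P_H\psi_\eps\varphi\le(\Lambda-\bar\Lambda)\big((1-\psi_\eps)\varphi\big).
\end{equation}

First take $\varphi$ independent of $x$, so that no convective term appears. The right hand side of \eqref{split} tends to zero by \eqref{cut} and dominated convergence, since $H$ is Lipschitz on the range of both temperatures. By monotone convergence, $P_H\in L^1((0,T)\times\Omega)$. The choices $H=\theta$ and $H=\theta^{9/10}$, together with \eqref{interp}, now give \eqref{class}.

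In particular $H(\theta)u$ is integrable. The right hand side of \eqref{split} then tends to zero for every $\varphi$, which proves \eqref{went}. The same splitting proves \eqref{wmom}. Indeed, the initial terms agree, the terms containing $\partial_t\psi_\eps$ are controlled by \eqref{cut}, and the contribution of $\tau$ is at most $C\int_0^T(1-\psi_\eps)b\to0$.

Finally, \eqref{wmom} implies $u(t)\rightharpoonup u_0$, and $\delta(0)=0$. Lemma \ref{l:initial} completes the proof of (a). \qed

\subsection{Proof of Theorem \ref{t2}}

Fix data \eqref{data} and $\eps\in(0,1)$. Take $e\equiv E_0+\eps$, $b\equiv\eps/(5C_0)$ and $\sigma=\frac\eps2e^{-t}$. Then $e-\bar E\ge\eps/2>2C_0b$. Lemma \ref{l:initial} applies to $(\bar u,\bar\theta)$. Hence Lemma \ref{l:smooth} provides a subsolution satisfying \eqref{close}, with room to spare, and a time $t_1\in\OO$ at which it is $\eps$-close to $(u_0,\theta_0)$ in $L^2\times L^1$ and has $d(t_1)\le2\eps$.

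Apply Lemma \ref{l:step} repeatedly with $K=\{t_1\}$, with intervals $J_n\Subset\OO$ shrinking to $t_1$, and with tolerances $4^{-n}\min\{\eps,\inf\theta\}$. On compact subsets of $\OO\setminus\{t_1\}$ the sequence is eventually constant. Its limit is therefore a subsolution there. The limit is also continuous at $t_1$ in $W^{1,1}\times L^1$, by uniform convergence.

At time $t_1$ the velocities converge in $L^2$, and $d_n(t_1)\to0$. The limiting value $(u_1,\theta_1)$ thus satisfies \eqref{data}, has energy exactly $e$, and lies within $C\sqrt\eps$ of $(u_0,\theta_0)$ in $L^2\times L^1$.

Apply Proposition \ref{p:ci} on $\OO\cap(t_1,\infty)$, with $\eta(t)\to0$ as $t\to t_1$, and so that \eqref{close} holds near $\Sigma$. The times in $\Sigma$ are treated as in Step 3 above. At $t_1$ we use a monotone cut-off in time and the convergence $(u,\theta)(t)\to(u_1,\theta_1)$ in $L^1\times L^1$. As before, test functions independent of $x$ first give \eqref{class}, and general ones then give \eqref{wmom} and \eqref{went}. After a shift of time, we have a conservative solution with data $(u_1,\theta_1)$. It satisfies (a) by Lemma \ref{l:initial}.

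To obtain infinitely many solutions, fix a non-negative $\beta\in C_c^\infty(\OO\cap(t_1,\infty))$ with $\beta(t_2)=1$ for some $t_2$. The inequalities in \eqref{state} and \eqref{gap} are strict. So for all large $j$ we may add $2^{-j}\beta(t)$ to the temperature of the subsolution, adjusting $R$ by the change in $S$. Apply Proposition \ref{p:ci} to the $j$-th subsolution with $\eta(t_2)\le2^{-j-3}$. The resulting solutions have the same data and pairwise different values of $\io\theta(t_2)$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $v$ be smooth and solenoidal on $[t_0,\infty)\times\Omega$, with constant spatial mean, and constant for large $t$. Let $\vartheta$ solve
\[
\LL_v\vartheta=\mu(\vartheta)|Dv|^2+e^{-t}
\]
with a smooth positive value at $t_0$. With $\mathbb P$ the Helmholtz projection, put
\[
R=\RR\,\mathbb P\big(\partial_tv+\dive(v\otimes v-\mu(\vartheta)Dv)\big).
\]
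Then $(v,\vartheta,R)$ is a state on $(t_0,\infty)$. Its energy $\tilde E$ is bounded, and $R=0$ for large $t$.

For (i), take $t_0=0$ and $\vartheta(0)=\theta_0$. Choose $v$ with
\[
v(0)=u_0,\qquad \partial_tv(0)=\mathbb P\dive\big(\mu(\theta_0)Du_0-u_0\otimes u_0\big),
\]
so that $R(0)=0$. The state is a subsolution with the bounded energy
\[
e(t)=\tilde E(t)+C_0\|R(t)\|_1+\min(t,1),\qquad e(0)=E_0 .
\]
Apply Proposition \ref{p:ci} on $(0,\infty)$ with $\eta(t)=\min(t,1)$. The initial time is treated as in the preceding proof, and Lemma \ref{l:initial} gives continuity there.

For (ii), extend the given $v$ by zero and take $t_0=-1$. The state is a subsolution for a sufficiently large constant $e$. Apply Proposition \ref{p:ci} on $(-1,\infty)$ with $\eta\equiv1/n$, and restrict the resulting solutions to $t\ge0$. \qed

\end{document}
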